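\documentclass[11pt]{article}
\usepackage[margin=1.1in,a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Clip}{Clip}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sW}{\mathsf W}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\F}{{\mathrm F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
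\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{assp}{Assumption}
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Optimal rates for probabilistic PCA on tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tensor probabilistic PCA describes a Gaussian tensor whose covariance is a Kronecker product of low-rank matrices plus isotropic noise. Zhen and Zwiernik bounded the error of a warm-started power iteration in this model. We determine the minimax rate in the same parameters, up to constants that depend only on the order of the tensor. The result covers every sample size, including one, all mode sizes, ranks and signal strengths, and arbitrary condition numbers. It lowers their bound on the squared error by at least the product of all ranks but the largest, and removes its bias floor. We then give a polynomial-time algorithm that needs no initializer and attains the rate once an explicit signal-to-noise ratio exceeds a constant. Finally, we prove that polynomial estimators of logarithmic degree fail when this ratio is below an inverse polylogarithm.
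\end{abstract}

\section{Introduction}

Many data sets consist of a few large arrays. Tensor probabilistic PCA (TPCA), introduced by \citet{ZZ} as a multiway version of the model of \citet{TB}, is designed for such data. An observation of order $r\ge2$ has the form
\[
X=(A_1,\dots,A_r)\cdot Z+\sigma G\;\in\;\R^{n_1\times\cdots\times n_r},\qquad A_k\in\R^{n_k\times m_k},
\]
where $Z$ and $G$ are independent standard Gaussian tensors and the dot is the Tucker product. Its covariance is $\sB+\sigma^2\I$, where $\sB=B_1\otimes\cdots\otimes B_r$ and $B_k=A_kA_k^\top$. The task is to estimate $\sB$ from $N$ independent copies of $X$.

\medskip\noindent\textbf{From consistency to optimal rates.}
Let $\lambda=\|\sB\|$, $\omega=\|\sB\|_\F$ and $m=m_1\cdots m_r$, and let $\theta_k$ be the angle between $B_k$ and its estimate. Theorem~5.5 of \citet{ZZ} shows that one step of a rank-one power iteration, started at a constant angle from the truth, gives
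\begin{equation}\label{eq:old}
\max_k\sin^2\theta_k+\frac{(\widehat\omega-\omega)^2}{\omega^2}\;\lesssim\;\frac{m\psi^2}{\omega^2},
\qquad
\psi^2\asymp\sigma^4+\frac{\lambda^2m_{\max}+\sigma^2(\sigma^2+\lambda)n_{\max}}{N}.
\end{equation}
This expression for $\psi$ is for $N\ge n_{\max}$; further terms appear for smaller $N$. The bound does not tend to zero as $N\to\infty$, and the authors suggest in their Example~5.6 that a different algorithm could repair this. The bound also needs an initializer, and no matching lower bound was known. We show that the optimal right-hand side is
\begin{equation}\label{eq:rate}
\eps^2=\frac1{N\omega^2}\sum_{k=1}^r(\ell_k+\sigma^2m_k)(\ell_k+\sigma^2n_k),
\qquad \ell_k=\min\{m_k\lambda,\sqrt{m_k}\,\omega\}.
\end{equation}

\medskip\noindent\textbf{Related work.}
Minimax rates for vector PCA are in \citet{CMW}. Least squares estimation of Kronecker-structured covariances was studied by \citet{TH}, \citet{PR} and \citet{PPRN}. The last two papers give dimension-free bounds when $N$ exceeds the squared effective ranks. In TPCA those effective ranks include the noise, whereas we allow $N=1$. For the noiseless tensor normal model, \citet{FORW} and \citet{HC} obtain sharp Fisher--Rao rates for the maximum likelihood estimator. They use an invariance under changes of basis that isotropic noise destroys.

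For Tucker models with a fixed core, \citet{ZX} found the statistical and computational limits of subspace estimation in terms of the smallest singular value of the signal; see \citet{HCYZ} for tensor time series. Our algorithm starts from partial traces, as in \citet{HSSS}, \citet{DF} and \citet{MH}, and treats the modes one after another, as in \citet{VVM}. One of our concentration bounds uses the PAC-Bayes method of \citet{CG} and \citet{Zh}, which \citet{PR} brought to Kronecker products. Our computational lower bound uses the cumulant method of \citet{SW}; see \citet{FS} for sharp results on spiked tensors.

\medskip\noindent\textbf{Main contributions.}
\emph{First}, a penalized least squares estimator attains the rate \eqref{eq:rate} for every $\sB$, without knowing $\lambda$ or $\omega$ (Theorem~\ref{thm:upper}). \emph{Second}, this rate is minimax for all admissible values of $N$, $n_k$, $m_k$, $\lambda$, $\omega$ and $\sigma$ (Theorem~\ref{thm:lower}). \emph{Third}, a clipped power iteration attains it in polynomial time, either from a warm start or, when an explicit ratio $\xi$ exceeds a constant, with no initializer (Theorem~\ref{thm:alg}). \emph{Fourth}, polynomials of degree $D$ fail when $\xi\ll D^{-2r}$, for every choice of ranks (Theorem~\ref{thm:ld}). If $\sigma$ is unknown, the upper bounds require one mode with $2m_k\le n_k$.

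\medskip\noindent\textbf{Notation.}
Positive constants $c,C$ depend only on $r$ and may change between lines. The relations $\lesssim$ and $\asymp$ hide such constants. We write $\|\cdot\|$, $\|\cdot\|_\F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\ip{\cdot,\cdot}$ for the trace inner product. Also $n=n_1\cdots n_r$ and $n_{>j}=\prod_{l>j}n_l$. Throughout, $t\ge1$ is a confidence parameter.

\medskip\noindent
Section~\ref{sec:model} sets up the problem and estimates $\sigma$. Section~\ref{sec:minimax} determines the minimax rate, Section~\ref{sec:alg} treats computation, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

\section{Model and notation}\label{sec:model}

\subsection{Product operators}

A \emph{product operator} is a map $\sT=T_1\otimes\cdots\otimes T_r$, and $\sT_{-k}$ is the product of its factors other than $T_k$. Fix $1\le m_k\le n_k$. Let $\cK$ be the set of product operators whose $k$th factor is a positive semidefinite (PSD) $n_k\times n_k$ matrix of rank at most $m_k$. We observe independent $X^{(1)},\dots,X^{(N)}\sim\mathcal N(0,\sB+\sigma^2\I)$, where $0\ne\sB\in\cK$ and $\sigma>0$. Put $\sS_N=N^{-1}\sum_iX^{(i)}\otimes X^{(i)}$ and $b_k=B_k/\|B_k\|_\F$, so that $\sB=\omega\,b_1\otimes\cdots\otimes b_r$.

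\subsection{Loss and rate}

We use the loss
\[
\cL(\widehat\sB,\sB)=\min\bigl\{1,\ \|\widehat\sB-\sB\|_\F^2/\omega^2\bigr\}.
\]
It controls both errors in \eqref{eq:old}. Indeed, let $\widehat\sB=\widehat\omega\,h_1\otimes\cdots\otimes h_r$ with PSD $h_k$ of unit Frobenius norm. The distance from $\sB$ to the line through $\widehat\sB$ is $\omega(1-\prod_k\cos^2\theta_k)^{1/2}$. Hence
\begin{equation}\label{eq:angles}
|\widehat\omega-\omega|\le\|\widehat\sB-\sB\|_\F,\qquad
\|h_k-b_k\|_\F\le\sqrt2\sin\theta_k\le\sqrt2\,\|\widehat\sB-\sB\|_\F/\omega .
\end{equation}

For a product operator define
\[
\ell_k(\sT)=\min\{m_k\|\sT\|,\sqrt{m_k}\|\sT\|_\F\},\qquad
p_\sigma(\sT)=\frac1N\sum_k\ell_k(\sT)\{\ell_k(\sT)+\sigma^2n_k\}.
\]
Thus $\ell_k=\ell_k(\sB)$, and $\|T_k\|_*\|\sT_{-k}\|\le2\ell_k(\sT)$ whenever $\rank T_k\le2m_k$. Set
\[
\Delta=\omega\eps,\qquad
\Delta_t^2=\Bigl(1+\frac tN\Bigr)\Bigl(\Delta^2+\frac{t(\lambda+\sigma^2)^2}N\Bigr),\qquad
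\eps_t=\Delta_t/\omega .
\]
Since $\lambda\le\omega\le\lambda\sqrt m$, we have $\ell_k\ge\lambda$ and $\ell_k^2\ge m_k^2\omega^2/m$. Therefore
\begin{equation}\label{eq:facts}
p_\sigma(\sB)\le\Delta^2,\qquad \eps\le\eps_t\le(1+t)\eps,\qquad \eps_t^2\ge\frac{m_k^2+t}{Nm}\quad\text{for all }k.
\end{equation}

\subsection{The noise variance}

Signal and noise cannot be separated when $\sB$ is a multiple of $\I$, so some assumption is needed. The following one is in force for all upper bounds.

\begin{assp}\label{as:noise}
Either $\sigma$ is known, or $2m_k\le n_k$ for at least one $k$.
\end{assp}

If $\sigma$ is known, put $\tilde\sigma=\sigma$ and $m_\circ=0$. Otherwise choose a mode with $2m_k\le n_k$ and smallest $m_k$, and put $m_\circ=m_k$. Arrange the mode-$k$ fibers of all observations in a $p\times q$ matrix, where $p=n_k$ and $q=Nn/n_k$. Let $R$ be its squared Frobenius distance from the matrices of rank at most $m_\circ$. Define
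\[
\tilde\sigma^2=\frac{R}{(p-m_\circ)(q-m_\circ)}
\]
if $q\ge2m_\circ$, and $\tilde\sigma=0$ otherwise.

\begin{prop}\label{prop:sigma}
If $q\ge2m_\circ$, then $|\tilde\sigma/\sigma-1|\le C(m_\circ+\sqrt t)/\sqrt{Nn}$ with probability at least $1-2e^{-t}$, whatever $\sB$ is.
\end{prop}

\begin{proof}
Take $\sigma=1$ and write $s=m_\circ$. The matrix is $Y+G$, with $\rank Y\le s$ and $G$ standard Gaussian. Condition on $Y$, and transpose if necessary so that $p\le q$. Choose orthogonal projections $P,\Pi$ of ranks $p-s$ and $q-s$ with $PY=0$ and $Y\Pi=0$. Then
\[
\|G\Pi\|_\F^2-s\|G\Pi\|^2\le R\le\|PG\|_\F^2 .
\]
Let $d=(p-s)(q-s)\ge pq/4$. Since $\E\|G\Pi\|^2\le(\sqrt p+\sqrt{q-s})^2+1$, we get $|\E R-d|\le4s\sqrt{pq}$, and so $|\sqrt{\E R}-\sqrt d|\le8s$. As $\sqrt R$ is a $1$-Lipschitz function of $G$, it lies within $1+\sqrt{2t}$ of $\sqrt{\E R}$ with probability at least $1-2e^{-t}$. Divide by $\sqrt d$.
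\end{proof}

\section{The minimax rate}\label{sec:minimax}

\subsection{Penalized least squares}

When $N$ is small, the noise in $\sS_N$ has large eigenvalues that least squares can mistake for signal. We therefore penalize operators with a large spectral norm. Fix a sufficiently large constant $C_0$, depending only on $r$, and let
\[
Q(\sT)=\|\sS_N-\tilde\sigma^2\I-\sT\|_\F^2+C_0\,p_{\tilde\sigma}(\sT).
\]

\begin{thm}\label{thm:upper}
Let $\widehat\sB$ minimize $Q$ over $\cK$. For every $\sB$, $N\ge1$ and $t\ge1$,
\[
\cL(\widehat\sB,\sB)\le C\eps_t^2\quad\text{with probability at least }1-Ce^{-t}.
\]
In particular, $\E\,\cL(\widehat\sB,\sB)\le C\min\{1,\eps^2\}$.
\end{thm}

To compare with \eqref{eq:old}, take the exact $\psi$ of \citet{ZZ} with failure probabilities $e^{-t}$. Using $\ell_k\le m_k\lambda$ gives $\eps_t^2\lesssim m_{\max}\psi^2/\omega^2$ for all $N$. So we gain at least a factor of order $m/m_{\max}$. Moreover, $\eps_t\to0$ as $N\to\infty$ with the model fixed.

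\subsection{Concentration}

Let $\sW=\sS_N-\tilde\sigma^2\I-\sB$. The next result is the main technical step, and it is proved in Appendix~\ref{app:conc}.

\begin{prop}\label{prop:conc}
Suppose $\eps_t\le c$. With probability at least $1-Ce^{-t}$, we have $\sigma^2/2\le\tilde\sigma^2\le2\sigma^2$ and
\begin{equation}\label{eq:conc}
|\ip{\sW,\sT}|\le C\bigl\{\Delta_t\|\sT\|_\F+\Delta_t^2+p_\sigma(\sT)\bigr\}
\end{equation}
for all product operators $\sT$ with symmetric factors satisfying $\rank T_k\le2m_k$.
\end{prop}

The last term in \eqref{eq:conc} involves neither $\lambda$ nor $\omega$, which is why the penalty need not involve them.

\begin{lem}\label{lem:select}
On the event of Proposition~\ref{prop:conc}, all $\sT,\sT'\in\cK$ with $Q(\sT)\le Q(\sT')$ satisfy
\[
\|\sT-\sB\|_\F^2\lesssim\|\sT'-\sB\|_\F^2+p_\sigma(\sT')+\Delta_t^2 .
\]
\end{lem}

\begin{proof}
We first show that every $\sT\in\cK$ satisfies
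\begin{equation}\label{eq:diff}
|\ip{\sW,\sT-\sB}|\lesssim\Delta_t\|\sT-\sB\|_\F+\Delta_t^2+p_\sigma(\sT).
\end{equation}
If $\|\sT-\sB\|_\F\ge\omega/2$, then $\|\sT\|_\F+\omega\le5\|\sT-\sB\|_\F$, and we apply \eqref{eq:conc} to $\sT$ and $\sB$ separately.

Otherwise write $\sT=w\,h_1\otimes\cdots\otimes h_r$ with PSD $h_k$ of unit Frobenius norm, so that $\omega/2\le w\le3\omega/2$. Order the modes so that those with $\|h_k\|\le\|b_k\|$ come first, and expand
\[
\sT-\sB=\frac{w-\omega}\omega\,\sB+w\sum_kh_1\otimes\cdots\otimes h_{k-1}\otimes(h_k-b_k)\otimes b_{k+1}\otimes\cdots\otimes b_r .
\]
The products $\prod_{l\le k}\|h_l\|\prod_{l>k}\|b_l\|$ first decrease and then increase in $k$, and $\|h_k-b_k\|\le\max\{\|h_k\|,\|b_k\|\}$. So each term $\sU$ of the expansion has $\|\sU\|\le2\max\{\|\sT\|,\lambda\}$. By \eqref{eq:angles}, it also has $\|\sU\|_\F\lesssim\|\sT-\sB\|_\F\le\min\{w,\omega\}$. Hence $\ell_k(\sU)\lesssim\max\{\ell_k(\sT),\ell_k\}$ and $p_\sigma(\sU)\lesssim p_\sigma(\sT)+\Delta^2$. Applying \eqref{eq:conc} to each term proves \eqref{eq:diff}.

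Now $Q(\sT)-\|\sW\|_\F^2=\|\sT-\sB\|_\F^2-2\ip{\sW,\sT-\sB}+C_0p_{\tilde\sigma}(\sT)$. If $C_0$ is large enough, \eqref{eq:diff} gives
\[
\tfrac12\|\sT-\sB\|_\F^2-C\Delta_t^2\le Q(\sT)-\|\sW\|_\F^2\le\tfrac32\|\sT-\sB\|_\F^2+Cp_\sigma(\sT)+C\Delta_t^2 .
\]
Use the first inequality for $\sT$ and the second for $\sT'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A minimizer exists because $\cK$ is closed and $Q$ is continuous and coercive. Since $\cL\le1$, we may assume $\eps_t\le c$. Apply Lemma~\ref{lem:select} with $\sT=\widehat\sB$ and $\sT'=\sB$. For the expectation, integrate the tail using $\eps_t\le(1+t)\eps$.
\end{proof}

\subsection{Lower bound}

For $0<\lambda_0\le\omega_0\le\lambda_0\sqrt m$, which is the whole possible range of the two norms, let
\[
\Theta(\lambda_0,\omega_0)=\{\sB\in\cK:\ \|\sB\|\le2\lambda_0,\ \|\sB\|_\F\ge\omega_0\}.
\]
Let $\eps_0$ be the value of \eqref{eq:rate} at $(\lambda_0,\omega_0)$.

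\begin{thm}\label{thm:lower}
For every estimator, even one that knows $\sigma$, there is $\sB\in\Theta(\lambda_0,\omega_0)$ under which $\cL(\widehat\sB,\sB)\ge c\min\{1,\eps_0^2\}$ with probability at least $1/7$. If $m>1$, the same holds for estimators of the factors, with $\max_k\sin^2\theta_k$ in place of $\cL$.
\end{thm}

The proof is in Appendix~\ref{app:lower}. Every $\sB\in\Theta(\lambda_0,\omega_0)$ has $\eps\le2\eps_0$, so the two theorems match.

\begin{cor}
Under Assumption~\ref{as:noise}, for all $N$, $n_k$, $m_k$, $\sigma$ and $0<\lambda_0\le\omega_0\le\lambda_0\sqrt m$,
\[
\inf_{\widehat\sB}\ \sup_{\sB\in\Theta(\lambda_0,\omega_0)}\E\,\cL(\widehat\sB,\sB)\;\asymp\;\min\{1,\eps_0^2\}.
\]
\end{cor}

\begin{ex}[Gaussian design]\label{ex:gauss}
Let $n_k=n_0$ and $m_k=m_0\le n_0/2$ for all $k$. Suppose $\sB$ has $m_0^r$ nonzero eigenvalues, all of order $\lambda$. Then
\[
\eps^2\asymp\frac{(\lambda+\sigma^2)(\lambda m_0+\sigma^2n_0)}{N\lambda^2m_0^{r-1}} .
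\]
Loadings with independent $N(0,1)$ entries typically have this form with $\lambda\asymp n$. For fixed $\sigma$, the rate is then $1/(Nm_0^{r-2})$, while the bound \eqref{eq:old} is at least of order $m_0/N$. For $r\ge3$ and $m_0\to\infty$, a single tensor suffices for consistency.
\end{ex}

\section{Clipped power iteration}\label{sec:alg}

\subsection{The algorithm}

\noindent\textbf{A single update.}
Let $\cH_k(s,\rho)$ be the set of PSD $n_k\times n_k$ matrices $H$ with $\rank H\le s$, $\|H\|_\F\le1$ and $\|H\|\le\rho$. For symmetric $M$, let $\Clip_{s,\rho}(M)$ maximize $\ip{M,H}$ over this set. By von Neumann's trace inequality, it is found by keeping the top $s$ eigenvectors of $M$ and replacing their eigenvalues $\mu_i$ by $\min\{\rho,\nu\max(\mu_i,0)\}$. Here $\nu\in(0,\infty]$ is the largest value for which $\|H\|_\F\le1$.

Given symmetric $H_1,\dots,H_r$, let $M_k$ be the symmetric matrix such that
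\[
\ip{M_k,H}=\ip{\sS_N-\tilde\sigma^2\I,\ H_1\otimes\cdots\otimes H_{k-1}\otimes H\otimes H_{k+1}\otimes\cdots\otimes H_r}\quad\text{for all }H.
\]
This is the contraction used by \citet{ZZ}, with the noise subtracted.

\begin{alg}\label{alg}
For every choice of $s_k\in\{\min(2^a,m_k):a=0,1,\dots\}$ and $\rho_k\in\{2^{-a}:a=0,\dots,\lfloor\log_2\sqrt{m_k}\rfloor\}$, $k=1,\dots,r$, compute a candidate as follows.
\begin{enumerate}
\item Set $H_k=I_{n_k}$ for all $k$. Visit the modes in order of increasing $s_k$, each time replacing $H_k$ by $\Clip_{s_k,\rho_k}(M_k)$.
\item Visit the modes again, each time replacing $H_k$ by $\Clip_{m_k,\rho_k}(M_k)$.
\item Take $w\,H_1\otimes\cdots\otimes H_r$, where $w\ge0$ minimizes $Q$.
\end{enumerate}
Return a candidate with the smallest value of $Q$.
\end{alg}

\noindent\textbf{Cost.}
There are at most $\prod_k(2+\log_2m_k)^2$ candidates. Each needs $2r$ eigendecompositions and $O(Nn\sum_kn_k)$ further operations. The minimization in step~3 is quadratic in $w$, and $\sS_N$ is never formed.

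\subsection{Optimality after two sweeps}

Let $s_k^*$ be the least $s$ such that the squares of the $s$ largest eigenvalues of $b_k$ sum to at least $1/2$. For a tuple of ranks $s=(s_1,\dots,s_r)$ define
\begin{equation}\label{eq:xi}
\xi(s)=\frac{N\omega^2}{\sigma^4}\ \min_{\emptyset\ne J\subseteq\{1,\dots,r\}}\ \frac{\prod_{l\in J}(s_l/n_l)}{\min_{l\in J}s_l^2}.
\end{equation}
One can read $J$ as the set of modes not yet estimated. The easiest of them is the one of smallest rank, which explains the order in step~1.

\begin{thm}\label{thm:alg}
\begin{enumerate}
\item[(i)] Suppose $m_\circ\le n_{\min}$ and $\xi(s^*)\ge C(1+t/n_{\min})$. Then the output of Algorithm~\ref{alg} satisfies $\cL(\widehat\sB,\sB)\le C\eps_t^2$ with probability at least $1-Ce^{-t}$.
\item[(ii)] Let $B_k^{(0)}\in\cH_k(m_k,1)$ be initializers, possibly depending on the data, with $\ip{B_k^{(0)},b_k}\ge\gamma>0$. In place of step~1, obtain $H_k$ from $B_k^{(0)}$ by lowering to $\rho_k$ all eigenvalues above $\rho_k$. Then $\cL(\widehat\sB,\sB)\le C_\gamma\eps_t^2$ with probability at least $1-Ce^{-t}$, where $C_\gamma$ depends only on $r$ and $\gamma$.
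\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:alg}. The condition $m_\circ\le n_{\min}$ is automatic if $\sigma$ is known or if $2m_k\le n_k$ for all $k$. Part (ii) is the warm-start setting of \eqref{eq:old} and needs no condition on $\xi$.

\subsection{A lower bound for low-degree polynomials}

Fix ranks $1\le s_k\le m_k$ and $\omega_0>0$. Let $\xi$ be the value of \eqref{eq:xi} at $\omega=\omega_0$, and let $J$ attain the minimum. For $l\notin J$, let $B_l$ be a known orthogonal projection of rank $s_l$. For $l\in J$, let $B_l=A_lA_l^\top$, where the matrices $A_l\in\R^{n_l\times s_l}$ have independent $N(0,1/n_l)$ entries. Put
\[
\sB=\beta\,B_1\otimes\cdots\otimes B_r,\qquad\beta=\omega_0/\sqrt{s_1\cdots s_r}.
\]
With probability at least $1-Ce^{-cn_{\min}}$ we have $\|B_l\|\le9$ and $\tr B_l\ge s_l/2$ for all $l$. Then $\omega\asymp\omega_0$, $\lambda\asymp\beta$ and $s_k^*\asymp s_k$, so Algorithm~\ref{alg} succeeds when $\xi$ is large.

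\begin{thm}\label{thm:ld}
Suppose $D^{2r}\xi\le1/2$, and let $k\in J$. Every $n_k\times n_k$ matrix $f$ whose entries are polynomials of degree at most $D$ in the data satisfies
\[
\E\|f-B_k\|_\F^2\;\ge\;(1-2D^{2r}\xi)\,\E\|B_k-\E B_k\|_\F^2\;\ge\;\bigl(\tfrac12-D^{2r}\xi\bigr)\,\E\|B_k\|_\F^2 .
\]
\end{thm}

The proof is in Appendix~\ref{app:alg}. Taking $D$ logarithmic in $Nn$ shows that the condition on $\xi$ in Theorem~\ref{thm:alg}(i) is sharp for such estimators, up to a polylogarithmic factor. In Example~\ref{ex:gauss}, $\xi\asymp N\lambda^2m_0^{2r-2}/(\sigma^4n_0^r)$. This can be small while $\eps$ is small, even for $r=2$.

\begin{rem}
The two theorems also match on each class $\Theta(\lambda_0,\omega_0)$. Since $s_k^*\|b_k\|^2\ge1/2$, every member has $\prod_ks_k^*\ge2^{-r-2}\omega_0^2/\lambda_0^2$. Minimize \eqref{eq:xi}, with $\omega=\omega_0$, over ranks $s_k\le m_k$ satisfying this inequality. If the minimum is large, Theorem~\ref{thm:alg}(i) applies throughout the class. If it is much smaller than $D^{-2r}$, Theorem~\ref{thm:ld} applies to a prior whose draws have $\|\sB\|\lesssim\lambda_0$ and $\|\sB\|_\F\gtrsim\omega_0$ with high probability.
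\end{rem}

\section{Conclusion}\label{sec:conc}

We have determined the minimax rate of TPCA in terms of the sample size, the dimensions, the ranks and the two norms of the signal. We have also located, up to polylogarithmic factors, the threshold for attaining it efficiently. The computational lower bound concerns polynomial estimators, so for general algorithms it is evidence of hardness and not a proof. The rate is a worst case over each class and over the modes. A particular spectrum, or a single small mode, may admit a faster rate, and we leave these finer rates open.

\appendix

\section{Proof of Proposition~\ref{prop:conc}}\label{app:conc}

\begin{lem}\label{lem:iso}
Let $g_1,\dots,g_M$ be independent standard Gaussian tensors in $\R^{p_1\times\cdots\times p_j}$, where $j\le r$, and let $\Xi(\sT)=\sum_i(\ip{g_i,\sT g_i}-\tr\sT)$. With probability at least $1-Ce^{-t}$, the following hold for all positive integers $s_k$ and all product operators with $\rank T_k\le s_k$, where $K=t+\sum_kp_ks_k$.
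\begin{enumerate}
\item[(a)] $|\Xi(\sT)|\lesssim\sqrt{MK}\|\sT\|_\F+K\|\sT\|$.
\item[(b)] $|\Xi(\sT)|\lesssim\sqrt{MK}\|\sT\|_\F+\sum_kp_k\|T_k\|_*\|\sT_{-k}\|+t\|\sT\|$.
\item[(c)] If all $T_k$ are PSD, then $\sum_i\ip{g_i,\sT g_i}\lesssim M\tr\sT+\sum_kp_k\tr(T_k)\|\sT_{-k}\|+t\|\sT\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For fixed $\sT$, the Hanson--Wright inequality \citep{RV} gives $|\Xi(\sT)|\lesssim\sqrt{Mx}\|\sT\|_\F+x\|\sT\|$ with probability at least $1-2e^{-x}$.

Fix integers $1\le u_k\le s_k$. Consider the $2j$-linear form $\Xi(\bigotimes_kU_kV_k^\top)$ in $U_k,V_k\in\R^{p_k\times s_k}$, on the unit balls of the norms $\|U_k\|$ and $\max\{\|V_k\|,\|V_k\|_\F/\sqrt{u_k}\}$. Its supremum is at most twice its maximum over $1/(4j)$-nets of these balls. The product of the nets has at most $(1+8j)^{2\sum p_ks_k}$ points. Taking $x=CK$, the supremum is $\lesssim(MK\prod_ku_k)^{1/2}+K$ with probability at least $1-2e^{-K}$. The failure probabilities sum over all $(s,u)$ to at most $Ce^{-t}$.

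Given $\sT\neq0$, normalize so that $\|T_k\|=1$ and take $u_k=\lceil\|T_k\|_\F^2\rceil\le2\|T_k\|_\F^2$. The singular value decomposition writes $T_k=U_kV_k^\top$ with both matrices in their balls. This proves (a). The other two parts follow on the same event.

(b) Let $\varsigma_k(1)\ge\varsigma_k(2)\ge\cdots$ be the singular values of $T_k$. Let $\sT^{(a)}$ be obtained by truncating each $T_k$ to its top $\lfloor2^a/p_k\rfloor$ singular components. Start from the least $a_0$ with $2^{a_0}\ge t+\max_kp_k$. By (a),
\[
|\Xi(\sT^{(a_0)})|\lesssim\sqrt{MK}\|\sT\|_\F+(t+\max_kp_k)\|\sT\|,
\]
which is within the claimed bound. The increment $\sT^{(a+1)}-\sT^{(a)}$ vanishes once $2^a\ge K$. Otherwise it telescopes into $j$ product operators, and (a) gives
\[
|\Xi(\sT^{(a+1)}-\sT^{(a)})|\lesssim\sqrt{M2^a}\|\sT\|_\F+2^a\sum_k\varsigma_k(\lfloor2^a/p_k\rfloor+1)\|\sT_{-k}\|.
\]
The first terms sum geometrically. For the second terms, use $x\,\varsigma_k(\lfloor x\rfloor+1)\le2\int_{x/2}^x\varsigma_k(\lceil y\rceil)\,dy$ with $x=2^a/p_k$. These integrals sum to at most $\|T_k\|_*$.

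(c) Normalize so that $\|T_k\|=1$, and let $u_k=\lceil\tr T_k\rceil\le2\tr T_k$. The extreme points of $\{x\in[0,1]^{p_k}:\sum x_i\le u_k\}$ have entries in $\{0,1\}$. So $T_k$ is a convex combination of orthogonal projections of rank at most $u_k$. For a product of such projections, (a) bounds the quadratic form by $C(M\prod_ku_k+\sum_kp_ku_k+t)$. Average this bound.
\end{proof}

Write $X^{(i)}=\sqrt\lambda\,\sL Z_i+\sigma G_i$, where $\sL=\bigotimes_kL_k$ and $L_k=A_k/\|A_k\|$. Put $e_k=\ell_k/\lambda$. Then $e_k\le m_k\le e_k^2$ and $\|L_k\|_\F^2=\tr b_k/\|b_k\|\le e_k$. Decompose
\[
\sW=\sW_1+\sW_2+(\sigma^2-\tilde\sigma^2)\I,\qquad\sW_1=\frac{\sigma^2}N\sum_i(G_i\otimes G_i-\I).
\]
For symmetric $\sT$ the remaining part is given by
\begin{equation}\label{eq:W2}
\ip{\sW_2,\sT}=\frac\lambda N\sum_i\bigl\{\ip{\sL Z_i,\sT\sL Z_i}-\tr(\sL^\top\sT\sL)\bigr\}+\frac{2\sigma\sqrt\lambda}N\sum_i\ip{G_i,\sT\sL Z_i}.
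\end{equation}
The next lemma allows identity factors, which are needed for the first sweep of the algorithm. Note that $1=\|b_l\|_\F^2\le\|b_l\|\tr b_l$.

\begin{lem}\label{lem:signal}
Suppose $\eps\le1$ and fix $1\le j\le r$. With probability at least $1-Ce^{-t}$ the following holds. Let $T_k$ be symmetric with $\|T_k\|_\F\le1$ for $k\le j$, and let $T_l=I_{n_l}/\tr b_l$ for $l>j$. Let $\rho_k\in[(2m_k)^{-1/2},1]$ satisfy $\|T_k\|\le\rho_k$ for all $k$, and put $\rho=\prod_k\rho_k$. Then
\[
|\ip{\sW_2,\sT}|\lesssim\Delta_t\Bigl\{1+\frac1N\sum_k\min(m_k^2\rho^2,m_k)\Bigr\}^{1/2}.
\]
\end{lem}

\begin{proof}
Let $V=N+t+\sum_k\min(m_k^2\rho^2,m_k)$.

\emph{Step 1: a variance bound.} Let $\sU=\bigotimes_kU_k$, where $U_k=L_k^\top(T_k^2+I/e_k)L_k$ for $k\le j$ and $U_l=L_l^\top T_l^2L_l$ for $l>j$. Every factor has trace at most $2$; for $l>j$ the trace is $1/(\|b_l\|\tr b_l)\le1$. Also $\|U_k\|\le\rho_k^2+1/e_k$.

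Put $\kappa=\omega^2/\lambda^2\ge1$, so that $e_k=\min\{m_k,\sqrt{m_k\kappa}\}$. Either $e_k=m_k$ or $e_k\ge\kappa$, and in both cases $\|U_k\|\le3\rho_k^2+1/\kappa$. Hence
\[
m_k\|\sU_{-k}\|\lesssim m_k\prod_{l\ne k}\rho_l^2+\frac{m_k}\kappa\le\min(2m_k^2\rho^2,m_k)+N,
\]
where we used $m_k/\kappa\le\ell_k^2/\omega^2\le N\eps^2$. By Lemma~\ref{lem:iso}(c), with probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq:var}
\sum_i\ip{Z_i,\sU Z_i}\lesssim V\quad\text{for all admissible $\sT$ and $(\rho_k)$}.
\end{equation}

\emph{Step 2: a decoupled sum.} Let $\sR=\bigotimes_kR_k$, where $\|R_k\|\le1$, $\|R_k\|_\F^2\le\alpha_k$ and $\alpha_k\ge e_k$. Let $g_i$ be independent standard Gaussian tensors, independent of the $Z_i$. We claim that, with probability at least $1-Ce^{-t}$ and uniformly in $\sT$ and $(\rho_k)$,
\begin{equation}\label{eq:dec}
|\Gamma(\sT)|\lesssim\sqrt{KV},\qquad\text{where }\ \Gamma(\sT)=\sum_i\ip{\sR g_i,\sT\sL Z_i},\quad K=t+\sum_k\alpha_ke_k .
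\end{equation}
Condition on the $Z_i$. Let $\pi$ be the law of a product operator $\tilde\sT$ whose first $j$ factors have independent $N(0,1/(\alpha_ke_k))$ entries and whose other factors are the $T_l$. Let $\mu$ be this law with the $k$th factor shifted by $T_k$ for $k\le j$. Then $\mathrm{KL}(\mu\|\pi)\le K/2$ and $\E_\mu\Gamma(\tilde\sT)=\Gamma(\sT)$.

For fixed $\tilde\sT$, the variable $\Gamma(\tilde\sT)$ is centered Gaussian with variance $v(\tilde\sT)=\sum_i\|\sR^\top\tilde\sT\sL Z_i\|_\F^2$. So $\E_\pi\exp(\theta\Gamma-\theta^2v/2)$ has expectation one for every $\theta>0$. By Markov's inequality and the Donsker--Varadhan formula, with probability at least $1-e^{-x}$, for all $\sT$,
\[
\theta\,\Gamma(\sT)\le\tfrac12\theta^2\,\E_\mu v(\tilde\sT)+K/2+x .
\]
Since $\E_\mu[\tilde T_k^\top R_kR_k^\top\tilde T_k]\preceq T_k^2+I/e_k$ for $k\le j$, we have $\E_\mu v\le\sum_i\ip{Z_i,\sU Z_i}$, which is bounded in \eqref{eq:var}.

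Take a union bound over $\theta^2=K/(2^a(N+t))$ for $0\le a\le\sum_km_k$, with $x=t+\log(1+\sum_km_k)$. Here $x\le K$ because $\alpha_ke_k\ge m_k$. One of these values of $\theta^2$ is within a factor two of $K/V$. This gives \eqref{eq:dec}, after also replacing $T_1$ by $-T_1$.

\emph{Step 3: the two sums in \eqref{eq:W2}.} The second sum is \eqref{eq:dec} with $\sR=\I$ and $K=K_2:=t+\sum_kn_ke_k$.

Call the first sum $\Sigma(Z)$, and let $Z'$ be an independent copy of $Z$. For fixed $\sT$, the variance of $\Sigma(Z')$ is $2N\|\sL^\top\sT\sL\|_\F^2\le2N$. So $|\Sigma(Z')|\le2\sqrt N$ with probability at least $1/2$. Moreover,
\[
\Sigma(Z)-\Sigma(Z')=2\sum_i\Bigl\langle\sL\frac{Z_i+Z_i'}{\sqrt2},\ \sT\sL\frac{Z_i-Z_i'}{\sqrt2}\Bigr\rangle,
\]
and the two rotated samples are independent and standard Gaussian. So \eqref{eq:dec} bounds the difference, with $\sR=\sL$ and $K=K_1:=t+\sum_ke_k^2$. If, given $Z$, some $\sT$ violates $|\Sigma(Z)|\le C\sqrt{K_1V}+2\sqrt N$, then the same $\sT$ violates the bound on the difference with conditional probability at least $1/2$. Hence $|\Sigma(Z)|\lesssim\sqrt{K_1V}$ uniformly, with probability at least $1-Ce^{-t}$.

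To finish, note that $(\lambda^2K_1+\sigma^2\lambda K_2)/N\le\Delta^2+t(\lambda+\sigma^2)^2/N$ and that $V/N\le(1+t/N)\{1+N^{-1}\sum_k\min(m_k^2\rho^2,m_k)\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
By \eqref{eq:facts}, $\eps_t\le c$ implies $(m_\circ^2+t)/(Nm)\le c^2$. When $\sigma$ is estimated, this gives $q\ge2m_\circ$, and Proposition~\ref{prop:sigma} yields
\begin{equation}\label{eq:delta}
\delta:=|\tilde\sigma^2-\sigma^2|\le C\sigma^2\sqrt{\frac{m_\circ^2+t}{Nn}}\le\frac{\sigma^2}2 .
\end{equation}
Thus $\delta|\tr\sT|\le\delta\sqrt n\|\sT\|_\F\lesssim\Delta_t\|\sT\|_\F$. Lemma~\ref{lem:iso}(b), together with $\sigma^2t/N\le\Delta_t$, gives
\[
|\ip{\sW_1,\sT}|\lesssim\Delta_t\|\sT\|_\F+\frac{\sigma^2}N\sum_kn_k\ell_k(\sT).
\]
Finally, apply Lemma~\ref{lem:signal} with $j=r$ to the factors $T_k/\|T_k\|_\F$, taking $\rho_k=\|T_k\|/\|T_k\|_\F$. This gives
\[
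|\ip{\sW_2,\sT}|\lesssim\Delta_t\Bigl\{\|\sT\|_\F^2+\frac1N\sum_k\ell_k(\sT)^2\Bigr\}^{1/2}\le\Delta_t\|\sT\|_\F+\Delta_t^2+p_\sigma(\sT).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We use Birg\'e's lemma \citep[Corollary~2.18]{Ma}. If $P_0,\dots,P_M$ are probability measures, $M\ge1$, and $\max_i\mathrm{KL}(P_i\|P_0)\le\frac12\log(M+1)$, then any disjoint events $E_0,\dots,E_M$ satisfy $\min_iP_i(E_i)\le2e/(2e+1)<6/7$.

\emph{A packing.} For $a\ge b\ge1$ there is a set $\cM$ of $a\times b$ matrices, containing $0$, with spectral norms at most $1$, pairwise squared Frobenius distances at least $cb$, and $\log|\cM|\ge ab/16$. Indeed, at least half of all sign matrices have norm at most $C\sqrt a$. A Hamming ball of radius $ab/4$ contains at most a fraction $e^{-ab/8}$ of all sign matrices. Select greedily, divide by $C\sqrt a$, and add the zero matrix.

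\emph{Reduction to one mode.} Evaluate $\ell_k$ at $(\lambda_0,\omega_0)$. Fix $k$ and let $\beta=\ell_k/m_k\le\lambda_0$. The number $x=\omega_0^2/(\beta^2m_k)$ lies in $[1,m/m_k]$. By raising ranks one unit at a time, we find $s_l\le m_l$, $l\ne k$, whose product $s$ lies in $[x,2x]$. Let $B_l$ be a fixed orthogonal projection of rank $s_l$ for $l\ne k$. Let $B_k=\beta F$, where $F$ is PSD with $\rank F\le m_k$, $\|F\|\le2$ and $\|F\|_\F^2\ge m_k$.

Then $\sB\in\Theta(\lambda_0,\omega_0)$ and $\|\sB\|_\F^2\le8\omega_0^2$. The data amount to $Ns$ independent $\mathcal N(0,\sigma^2I+\beta F)$ vectors, together with pure noise. We use two families $\{F_M:M\in\cM\}$, with a parameter $0<u\le1/2$.

\emph{Perturbing within the range.} For $m_k\ge2$ take $a=b=\lfloor m_k/2\rfloor$. Let $F_M$ be the projection onto the first $m_k$ coordinates plus $u\bigl(\begin{smallmatrix}0&M\\M^\top&0\end{smallmatrix}\bigr)$, padded with zeros. For $m_k=1$ take the projection and its multiple by $1+u$. Since $y-\log(1+y)\le y^2$ for $|y|\le1/2$, the divergence from $F_0$ is at most $\beta^2u^2m_k/(\beta+\sigma^2)^2$ per vector. The total is at most $2N\omega_0^2u^2/(\beta+\sigma^2)^2$, while the logarithm of the size of the family is at least $cm_k^2$. So Birg\'e's lemma applies with
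\[
u^2=c\min\bigl\{1,\ (\ell_k+\sigma^2m_k)^2/(N\omega_0^2)\bigr\}.
\]

\emph{Tilting the range.} If $n_k\ge2m_k$, take $a=n_k-m_k$, $b=m_k$ and $F_M=\bigl(\begin{smallmatrix}I\\uM\end{smallmatrix}\bigr)\bigl(\begin{smallmatrix}I\\uM\end{smallmatrix}\bigr)^\top$. The divergence per vector is
\[
\frac{\beta u^2\|M\|_\F^2}{2\sigma^2}-\frac12\log\det\Bigl(I+\frac{\beta u^2M^\top M}{\beta+\sigma^2}\Bigr)\le\frac{\beta^2u^2m_k}{\sigma^2(\beta+\sigma^2)},
\]
by $\log(1+y)\ge y-y^2/2$. As $\log|\cM|\ge cn_km_k$, the lemma applies with
\[
u^2=c\min\bigl\{1,\ \sigma^2n_k(\ell_k+\sigma^2m_k)/(N\omega_0^2)\bigr\}.
\]

In both families, distinct operators $\sB$ are at Frobenius distance at least $cu\omega_0$. So the events $\{\cL<c'u^2\}$ are disjoint for a small constant $c'$, and one of them has probability at most $6/7$. When $n_k<2m_k$ we have $\ell_k+\sigma^2n_k\le2(\ell_k+\sigma^2m_k)$. Therefore the best choice of mode and family has $u^2\gtrsim\min\{1,\eps_0^2\}$. This proves the first claim.

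\emph{Angles.} Suppose $m>1$. The first family for a mode with $m_k=1$ may be discarded, since the first family for any mode with $m_l\ge2$ allows a value of $u$ at least as large. In all remaining families the leading $m_k\times m_k$ block of $F_M$ has trace $m_k$. Let $\phi$ be the trace of this block divided by $\sqrt{m_k}$, and let $f_M=F_M/\|F_M\|_\F$. Then $\phi$ is $1$-Lipschitz, $\phi(f_M)\ge1/2$, and $F_M=\sqrt{m_k}f_M/\phi(f_M)$. Hence
\[
\|f_M-f_{M'}\|_\F\gtrsim\|F_M-F_{M'}\|_\F/\sqrt{m_k}\gtrsim u .
\]
So the factors are separated by angles of order $u$, and the same argument applies. \qed

\section{Proofs for Section~\ref{sec:alg}}\label{app:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume $\eps_t\le c$, where in part (ii) $c$ may depend on $\gamma$. Consider the candidate with $s_k^*\le s_k<2s_k^*$ and $\|b_k\|\le\rho_k<2\|b_k\|$. It has $\rho=\prod_k\rho_k\le2^r\lambda/\omega$, so
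\begin{equation}\label{eq:rho}
\min\{m_k\rho,\sqrt{m_k}\}\le2^r\ell_k/\omega .
\end{equation}
Relabel the modes in the order in which step~1 visits them, so that $s_1\le\cdots\le s_r$. We work on the event of Proposition~\ref{prop:conc}, including \eqref{eq:delta}. For each $j\le r$ we also work on the event of Lemma~\ref{lem:signal}, and on that of Lemma~\ref{lem:iso} for the $Nn_{>j}$ slices of order $j$ of the tensors $G_i$.

\emph{The first sweep.} The eigenvalues of $b_l$ from the $s_l^*$th onward are at most $(s_l^*)^{-1/2}$, and their squares sum to at least $1/2$. Hence $(\tr b_l)^2\ge s_l^*/4\ge s_l/8$. Also $\xi:=\xi(s)\ge\xi(s^*)/4$. Taking $J=\{k,\dots,r\}$ in \eqref{eq:xi}, we get for all $k\le j$
\begin{equation}\label{eq:use}
\frac{\sigma^4}N\,n_ks_k\prod_{l>j}\frac{n_l}{s_l}\le\frac{\sigma^4}N\,s_k^2\prod_{l\ge k}\frac{n_l}{s_l}\le\frac{\omega^2}\xi .
\end{equation}
Let $T_k\in\cH_k(s_k,\rho_k)$ be arbitrary for $k\le j$, and let $T_l=I/\tr b_l$ for $l>j$. Then $\|T_l\|\le\|b_l\|\le\rho_l$ for $l>j$. We bound the three parts of $\ip{\sW,\sT}$.

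Lemma~\ref{lem:signal} and \eqref{eq:rho} give $|\ip{\sW_2,\sT}|\lesssim\Delta_t$. Put $\tau=\prod_{l>j}\tr b_l$. Lemma~\ref{lem:iso}(b) gives
\[
|\ip{\sW_1,\sT}|\lesssim\frac{\sigma^2}{\tau}\Bigl\{\frac{n_{>j}}N\Bigl(t+\sum_{k\le j}n_ks_k\Bigr)\Bigr\}^{1/2}+\frac{\sigma^2}N\Bigl(t+\sum_kn_k\min\{m_k\rho,\sqrt{m_k}\}\Bigr).
\]
The second term is $\lesssim\Delta_t+\Delta^2/\omega\lesssim\Delta_t$. Since $n_{>j}/\tau^2\lesssim\prod_{l>j}n_l/s_l$ and $t\le(t/n_{\min})n_js_j$, the square of the first term is $\lesssim\omega^2(1+t/n_{\min})/\xi$ by \eqref{eq:use}. Finally, by \eqref{eq:delta},
\[
(\delta\tr\sT)^2\le\delta^2\,\frac{n_{>j}^2}{\tau^2}\prod_{k\le j}s_k\lesssim\frac{\sigma^4}N(m_\circ^2+t)\frac{s_j}{n_j}\prod_{l>j}\frac{n_l}{s_l}.
\]
This obeys the same bound, because $m_\circ\le n_j$. Under the hypothesis of (i), we conclude that $|\ip{\sW,\sT}|\le4^{-r-1}\omega$ for all such $\sT$.

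We now show by induction that $\ip{H_j,b_j}\ge1/4$ after mode $j$ is visited. Take $T_k=H_k$ for $k<j$. Then $\ip{\sB,\sT}=\omega a\ip{T_j,b_j}$, where $a=\prod_{k<j}\ip{H_k,b_k}\ge4^{1-r}$. The new $H_j$ maximizes $\ip{\sB+\sW,\sT}$ over $T_j\in\cH_j(s_j,\rho_j)$. This set contains the rank-$s_j$ truncation of $b_j$, whose inner product with $b_j$ is at least $1/2$. Hence $\ip{H_j,b_j}\ge1/2-2\cdot4^{-r-1}/a\ge1/4$.

\emph{A warm start.} In part (ii), write $B_k^{(0)}=B'+B''$, where $B''$ collects the eigenvalues above $2\rho_k/\gamma$. Then $\ip{B'',b_k}\le\rho_k\tr B''\le\gamma/2$, and $H_k\succeq(\gamma/2)B'$. So $\ip{H_k,b_k}\ge\gamma^2/4$. Put $\gamma=1$ in part (i). Then in both parts step~2 starts from $H_k\in\cH_k(m_k,\rho_k)$ with $\ip{H_k,b_k}\ge\gamma^2/4$.

\emph{The second sweep.} Consider the update of mode $k$. Let $H_k$ be its result and let $a=\prod_{l\ne k}\ip{H_l,b_l}$. Let $\sT$ be $\omega$ times the product operator with factor $H_k-b_k$ in mode $k$ and $H_l$ elsewhere. Put $d=\|H_k-b_k\|_\F\le2$. Since $b_k$ is feasible and $\|H_k\|_\F\le1$,
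\[
0\le\ip{\sB+\sW,\sT},\qquad\ip{\sB,\sT}=-\omega^2a\,(1-\ip{H_k,b_k})\le-\omega^2a\,d^2/2 .
\]
We have $\|\sT\|\le2^r\lambda$ and $\|\sT\|_\F\le\omega d$, so $p_\sigma(\sT)\lesssim\Delta^2$. Now \eqref{eq:conc} gives $ad^2\lesssim\eps_td+\eps_t^2$, and hence $d\lesssim\eps_t/a$. As $a\ge(\gamma^2/4)^{r-1}$ and $\eps_t$ is small, the inequality $\ip{H_k,b_k}\ge\gamma^2/4$ is preserved. So the bound on $d$ holds for every mode.

\emph{Selection.} The operator $\sT'=\omega\,H_1\otimes\cdots\otimes H_r$ lies in $\cK$, with $\|\sT'-\sB\|_\F\le C_\gamma\Delta_t$ and $p_\sigma(\sT')\lesssim\Delta^2$. The output satisfies $Q(\widehat\sB)\le Q(\sT')$, so Lemma~\ref{lem:select} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Rescale so that $\sigma=1$, and write the data as $Y+G$ with $G$ standard Gaussian. Let $x$ be an entry of $B_k-\E B_k$. For a multi-index $\alpha$, let $\kappa_\alpha$ be the joint cumulant of $x$ and $\alpha_i$ copies of each entry $Y_i$.

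We first recall the bound of \citet{SW}, with a short proof. For a scalar polynomial $f$ of degree at most $D$, put $h(z)=\E f(Y+z)$. The moment--cumulant formula gives
\[
\E[xf(Y+G)]=\sum_{|\alpha|\le D}\frac{\kappa_\alpha}{\alpha!}\,\E\,\partial^\alpha h(G).
\]
The Hermite expansion and Jensen's inequality give $\sum_\alpha(\E\,\partial^\alpha h(G))^2/\alpha!=\E h(G)^2\le\E f(Y+G)^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:SW}
\E(f-x)^2\ge\E x^2-\sum_{|\alpha|\le D}\kappa_\alpha^2/\alpha! .
\end{equation}
Cumulants with $|\alpha|$ zero or odd vanish. For $|\alpha|=2p$, summing $\kappa_\alpha^2/\alpha!$ over $\alpha$ and over the entries $x$ gives $\|\mathcal C_p\|_\F^2/(2p)!$. Here $\mathcal C_p$ is the joint cumulant tensor of $B_k$ and $2p$ ordered copies of $Y$.

The entry of $Y$ in sample $i$ and position $a$ equals
\[
\sqrt\beta\sum_{(c_l)_{l\in J}}\tilde Z_i\bigl((a_l)_{l\notin J},(c_l)_{l\in J}\bigr)\prod_{l\in J}A_l(a_l,c_l),
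\]
where $\tilde Z$ is Gaussian with covariance $\delta_{ii'}\delta_{cc'}\prod_{l\notin J}B_l(a_l,a_l')$. A joint cumulant of products of centered Gaussian variables is the sum of those Wick pairings that connect all the products \citep{PT}. A pairing consists of a matching $\pi_0$ of the $2p$ factors $\tilde Z$ and, for each $l\in J$, a matching $\pi_l$ of the factors $A_l$. There are $2p$ such factors for $l\ne k$, and $2p+2$ for $l=k$.

Contract the edges of $\pi_0$, and add one vertex for $B_k$. This gives $p+1$ vertices. The matching $\pi_l$ arranges $p_l$ of them into $z_l$ cycles, where $p_k=p+1$ and $p_l=p$ otherwise. Connectedness forces $\sum_{l\in J}(p_l-z_l)\ge p$ and $p_k-z_k\ge1$. Put $s_J=\prod_{l\in J}s_l$, $n_J=\prod_{l\in J}n_l$ and $s_0=\min_{l\in J}s_l$. Summing over the column indices contributes the factor
\[
\prod_{l\in J}s_l^{z_l}\le s_J^p\,s_k\cdot s_k^{-1}s_0^{-(p-1)}=s_0(s_J/s_0)^p .
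\]
The variances contribute $\beta^pn_J^{-p}n_k^{-1}$. What remains is a tensor product of identity matrices and of the projections $B_l$, $l\notin J$. Its squared Frobenius norm is $n_k(Nn_J\prod_{l\notin J}s_l)^p$. So each connected pairing contributes a tensor of squared norm at most
\[
\frac{s_0^2}{n_k}\Bigl(\frac{N\beta^2s_J^2\prod_{l\notin J}s_l}{n_Js_0^2}\Bigr)^p=\frac{s_0^2}{n_k}\,\xi^p\le s_k\,\xi^p .
\]

There are at most $(2p+1)\{(2p-1)!!\}^{r+1}$ pairings. Moreover, $\{(2p-1)!!\}^2\le(2p)!$ and $(2p-1)!!\le p^p$. The triangle inequality therefore gives, for $2p\le D$,
\[
\|\mathcal C_p\|_\F^2/(2p)!\le s_k(9p^{2r}\xi)^p\le s_k(D^{2r}\xi)^p .
\]
The sum over $p\ge1$ is at most $2s_kD^{2r}\xi$. Finally,
\[
\E\|B_k-\E B_k\|_\F^2=\frac{s_k(n_k+1)}{n_k}\ge s_k\ge\frac{s_k^2}{n_k}=\|\E B_k\|_\F^2 .
\]
Summing \eqref{eq:SW} over the entries proves both inequalities.
\end{proof}

\end{document}
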